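\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Sharp bounds on the gravitational bending angle of light and its
finite-distance corrections from the null energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishihara, Suzuki, Ono and Asada [Phys. Rev. D {\bf 95}, 044017 (2017)]
defined the bending angle of a strongly deflected light ray for a source
and a receiver at finite distance, and estimated the finite-distance
correction in Schwarzschild spacetime. We bound this correction for every
static, spherically symmetric and asymptotically flat lens that obeys the
null energy condition outside its outermost photon sphere. The correction
is always negative. Its magnitude is at least that for the Schwarzschild
black hole with the same critical impact parameter $b_c$, and at most that
for the Schwarzschild black hole with the same total mass $M$.
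Corresponding bounds hold for the bending angle and for the image
positions. They involve no expansion, allow any winding number, and are
optimal for each pair $(b_c,M)$. The proof also gives
$\sqrt3\,r_{ph}\le b_c\le3\sqrt3\,M$, where $r_{ph}$ is the photon sphere
radius, without the weak and strong energy conditions used previously.
For the mass of Sgr A$^{\ast}$ and a source at $0.1$ pc, no such lens gives
a correction above $4$ micro arcseconds in the strong deflection limit.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since Darwin's work \cite{Darwin} that light can circle a
black hole many times before it escapes. The bending angle of such a ray
diverges logarithmically at a critical impact parameter $b_c$. Bozza
obtained the coefficients of this strong deflection limit for a general
spherical metric \cite{Bozza}, and Bozza and Scarpetta treated arbitrary
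source distances \cite{BS}.

Gibbons and Werner related the bending angle to the curvature of the
optical metric \cite{GW}. On this basis, Ishihara et al. defined the angle
for a source and a receiver at finite distance \cite{Ishihara1}. Ishihara,
Suzuki, Ono and Asada then showed that the definition applies to any
winding number \cite{Ishihara2}. For a Schwarzschild lens of mass $M$, with
the source and the receiver at large radii $r_S$ and $r_R$, they found a
finite-distance correction of order $Mb/r_S^2+Mb/r_R^2$, where $b$ is the
impact parameter. See \cite{OA} for a review.

These calculations have since been refined. Huang and Jia developed
finite-distance series for general metrics in both the weak and the strong
deflection limits \cite{HJ,JH}. Pantig and \"Ovg\"un gave a series with a
uniform error bound for Schwarzschild rays with both ends at infinity
\cite{PO}. Such methods need the metric as an input. They do not tell us
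how large the correction can be when the matter around the lens is unknown.

Energy conditions, on the other hand, are known to restrict the photon
sphere in a model-independent way \cite{Hod,CGP,LL}. For the outermost
photon sphere, Yang and L\"u proved $r_{ph}\le3M$ from the null energy
condition (NEC), and $\sqrt3\,r_{ph}\le b_c\le3\sqrt3\,M$ from the weak and
strong energy conditions together \cite{YL}. See \cite{Vertogradov} for
metrics with $g_{tt}g_{rr}=-1$ and \cite{FS} for higher dimensions. Igata
expressed the coefficient of the logarithm in terms of the matter at the
photon sphere \cite{Igata}, and Walia, Georgiev and Chan derived bounds on
photon ring observables from the energy conditions there \cite{Walia}.
These results concern the limiting orbit $b=b_c$. To our knowledge, no such
bounds have been given for the exact bending angle or for its
finite-distance correction, both of which depend on the metric along an
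extended part of the ray.

The aim of this paper is to find the optimal bounds on these two
quantities, assuming only the NEC. The main results are
Eqs. (\ref{main})--(\ref{main-phi}), and Eq. (\ref{explicit}) is an
elementary version. Our tool is a mass function that increases outward from
$b_c/(3\sqrt3)$ to $M$. It is built from the slope of the optical radius
and from the mass function of Yang and L\"u, from whom we also take the
idea of dividing the exterior according to the sign of the radial pressure.

Units are such that $G=c=1$. The labels $S$ and $R$ refer to the source and
the receiver.

\section{Gravitational deflection of light and null energy condition}

\subsection{Notation}

A static and spherically symmetric metric can be written as
\begin{equation}
ds^2=-N^2dt^2+r^2\left(d\tau^2+d\Omega^2\right),
\label{metric}
\end{equation}
where $N$ and the circumference radius $r$ are smooth positive functions of
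a radial coordinate $\tau$. A dot will denote $d/d\tau$. We define
\begin{equation}
a\equiv\frac{r}{N},\qquad
w\equiv\frac{\dot a}{a},\qquad
s\equiv\frac{\dot r}{r},
\end{equation}
so that $\dot N/N=s-w$. The optical metric of the equatorial plane is
$a^2(d\tau^2+d\phi^2)$, and we call $a$ the optical radius. A photon sphere
is a zero of $w$.

We make three assumptions.

(i) The spacetime is asymptotically flat with mass $M>0$. Namely,
$r\to\infty$ and $N\to1$ as $\tau\to\infty$, and
\begin{equation}
s=1-\frac{M}{r}+o(r^{-1}),\qquad
w=1-\frac{2M}{r}+o(r^{-1}).
\label{falloff}
\end{equation}

(ii) Let the {\it exterior} be the largest interval $\tau>\tau_c$ on which
$w>0$. Its inner end is either a photon sphere, of circumference radius
$r_{ph}$, or a regular center, where $r,a\to0$ and $s,w\to1$. A black hole
belongs to the first case, because $a$ diverges at the horizon.

(iii) The NEC holds in the exterior. In terms of the energy density $\rho$
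and the radial and tangential pressures $p_r$ and $p_t$, this means
\begin{equation}
e_r\equiv4\pi r^2(\rho+p_r)\ge0,\qquad
e_t\equiv8\pi r^2(\rho+p_t)\ge0 .
\label{NEC}
\end{equation}

The energy density may be negative, and nothing is assumed inside the
outermost photon sphere. In the exterior, $a$ increases from a value $b_c$
to infinity, so it can serve as a radial coordinate. We put
\begin{equation}
m_c\equiv\frac{b_c}{3\sqrt3}.
\end{equation}
This is the mass of the Schwarzschild black hole whose critical impact
parameter is $b_c$. It vanishes if there is no photon sphere. For a black
hole with a single photon sphere, $b_c$ is the shadow radius.

Consider a ray with $b>b_c$ that runs from $S$ to $R$ through its
periastron at $a=b$. Its angle $\Psi$ from the outward radial direction
satisfies $\sin\Psi=b/a$. The bending angle of
Refs. \cite{Ishihara1,Ishihara2} is
\begin{equation}
\alpha=\Psi_R-\Psi_S+\phi_{RS},
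\label{alpha}
\end{equation}
where $\phi_{RS}$ is the total azimuth swept, including all loops.

Let $\psi\equiv\arcsin(b/a)$, so that $\Psi_R=\psi_R$ and
$\Psi_S=\pi-\psi_S$. We follow each of the two legs of the ray outward from
the periastron. Along a leg,
\begin{equation}
d\tau=\cot\psi\,d\phi,\qquad d\psi=-w\,d\phi .
\label{ray}
\end{equation}
Hence
\begin{equation}
\alpha=\sum_{X=S,R}\int_{\psi_X}^{\pi/2}\left(\frac1w-1\right)d\psi ,
\label{alpha-w}
\end{equation}
where $w$ is evaluated at $a=b/\sin\psi$. This change of variable underlies
the series of Ref. \cite{HJ}. Eq. (\ref{alpha-w}) is also the Gauss-Bonnet
expression for $\alpha$ with the radial integration carried out, since the
curvature form of the optical metric is $K\,dS=-\dot w\,d\tau\,d\phi$
(see e.g. \cite{OP}).

For any $0<b\le a$ with $a>b_c$, we define
\begin{equation}
\Delta(b,a)\equiv\int_0^{\arcsin(b/a)}
\left[\frac{1}{w(b/\sin\psi)}-1\right]d\psi .
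\label{Delta}
\end{equation}
The asymptotic bending angle and the finite-distance correction are then
\begin{equation}
\alpha_\infty=2\Delta(b,b),\qquad
\delta\alpha\equiv\alpha-\alpha_\infty=-\Delta(b,a_S)-\Delta(b,a_R).
\label{dalpha}
\end{equation}

\subsection{Schwarzschild lenses}

For $x\le1/3$, let
\begin{equation}
\sigma(x)\equiv\sqrt{1-2x},\qquad
W(x)\equiv\frac{1-3x}{\sigma(x)},\qquad
h(x)\equiv x\,\sigma(x).
\end{equation}
These functions satisfy
\begin{equation}
h'=W,\qquad
W'=-\frac{2-3x}{\sigma^3},\qquad
\sigma-W=\frac{x}{\sigma},\qquad
1+W^2-2\sigma W=-W'h .
\label{identities}
\end{equation}
Thus $W$ decreases from $+\infty$ to $W(1/3)=0$, while $h$ increases to
$h(1/3)=1/(3\sqrt3)$.

In Schwarzschild spacetime of mass $m\ge0$, we have $N=s=\sigma(x)$,
$w=W(x)$ and $m/a=h(x)$, with $x=m/r$. We mark Schwarzschild quantities by
a bar. For $a>3\sqrt3\,m$,
\begin{equation}
\bar x_m(a)=h^{-1}(m/a),\qquad
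\bar w_m(a)=W(\bar x_m),\qquad
\bar r_m(a)=a\,\sigma(\bar x_m).
\end{equation}
Let $\bar\Delta_m(b,a)$ be Eq. (\ref{Delta}) with $w=\bar w_m$. It
increases strictly with $m$, and $\bar\Delta_0=0$.

The azimuth swept by a Schwarzschild ray between the inverse circumference
radii $u_1$ and $u_2$ is
\begin{equation}
I_m(u_1,u_2)\equiv\int_{u_1}^{u_2}\frac{du}{\sqrt{F_m(u)}},\qquad
F_m(u)\equiv\frac1{b^2}-u^2+2mu^3 .
\end{equation}
We set $I_m=0$ if $u_1>u_2$.

\subsection{A monotonic mass function}

For the metric (\ref{metric}), the Einstein equations give
(see Appendix \ref{app-field})
\begin{equation}
\dot s=s(s-w)-e_r,\qquad
\dot w=1+w^2-2sw-e_t .
\label{field}
\end{equation}
We introduce two measures of compactness,
\begin{equation}
y\equiv\frac{1-sw}{3},\qquad z\equiv W^{-1}(w),
\end{equation}
both of which equal $m/r$ in Schwarzschild spacetime. From
Eq. (\ref{field}),
\begin{equation}
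\frac{d}{d\tau}\left(\frac sN\right)=-\frac{e_r}{N},\qquad
\frac{d(ry)}{d\tau}=\frac r3\left(s\,e_t+w\,e_r\right).
\label{known}
\end{equation}
Both relations are known, and $ry$ is the mass function of Yang and L\"u
\cite{YL}. Since $s/N\to1$ at infinity, the first one gives
\begin{equation}
s\ge N>0 .
\label{sN}
\end{equation}
The second one then shows that $ry$ is nondecreasing. It starts from
$r_{ph}/3$ or from zero, and it tends to $M$. Therefore $0\le y<1/3$ in the
exterior.

The function $ry$ controls only the product $sw$, whereas
Eq. (\ref{Delta}) needs $w$ as a function of $a$. For this reason we define
\begin{equation}
x\equiv\max(y,z),\qquad \mu\equiv a\,h(x).
\label{mu}
\end{equation}
Note that $0\le x<1/3$ and $w\ge W(x)$.

We say that a point is of type I if $z>y$, and of type II otherwise. The
two types correspond to $p_r>0$ and $p_r\le0$
(see Appendix \ref{app-field}).

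First, suppose that $z\ge y$. The identity $3(z-y)=w[s-\sigma(z)]$ gives
$s\ge\sigma(z)$. We substitute $w=W(z)$ into the second of
Eqs. (\ref{field}) and use the last of Eqs. (\ref{identities}). The result
is
\begin{equation}
\dot z+h(z)=\frac{2w\,[s-\sigma(z)]+e_t}{|W'(z)|}\ge0 .
\label{zdot}
\end{equation}

Next, suppose that $y\ge z$. Then $w\ge W(y)$, and the identity
$sw=\sigma(y)W(y)$ gives $s\le\sigma(y)$. By Eq. (\ref{known}),
\begin{equation}
\dot y+h(y)=y\,[\sigma(y)-s]+\frac{s\,e_t+w\,e_r}{3}\ge0 .
\label{ydot}
\end{equation}

The function $x$ is locally Lipschitz. Wherever it is differentiable, its
derivative is that of a branch which attains the maximum in
Eq. (\ref{mu}). Hence $\dot x+h(x)\ge0$ almost everywhere, and
\begin{equation}
\dot\mu=a\Big\{h(x)\,[w-W(x)]+W(x)\,[\dot x+h(x)]\Big\}\ge0 .
\label{mudot}
\end{equation}
Thus $\mu$ is nondecreasing. At the inner end $\mu\to m_c$, because
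$x\to1/3$ at a photon sphere and $a\to0$ at a regular center. At infinity,
Eq. (\ref{falloff}) shows that both $y$ and $z$ are $M/r+o(r^{-1})$, so
that $\mu\to M$. We conclude that
\begin{equation}
m_c\le\mu(a_1)\le\mu(a_2)\le M\qquad\mbox{for } b_c<a_1\le a_2 .
\label{monotone}
\end{equation}

We shall also need the inequality
\begin{equation}
N\le\sigma(x).
\label{lapse}
\end{equation}
At a point of type II, it follows from $N\le s\le\sigma(y)$. On a maximal
interval of type I, Eqs. (\ref{identities}) and (\ref{zdot}) give
\begin{equation}
\frac{d}{d\tau}\log\frac{N}{\sigma(z)}
=s-w+\frac{\dot z}{\sigma(z)^2}\ge s-\sigma(z)\ge0 .
\end{equation}
The outer end of this interval is a point of type II or infinity. In both
cases $N/\sigma\le1$ there, and so Eq. (\ref{lapse}) holds on the whole
interval.

At the photon sphere, $\sigma=1/\sqrt3$. Eqs. (\ref{monotone}) and
(\ref{lapse}) therefore imply
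\begin{equation}
\sqrt3\,r_{ph}\le b_c\le3\sqrt3\,M .
\label{shadow}
\end{equation}
These are the inequalities that Yang and L\"u obtained from the weak and
strong energy conditions \cite{YL}. We see that the NEC is sufficient.

\section{Comparison with Schwarzschild lenses}

\subsection{Upper bound}

For $a>3\sqrt3\,M$, Eq. (\ref{monotone}) gives $h(x)\le M/a$, and hence
$z\le x\le\bar x_M(a)$. Since $W$ is decreasing,
\begin{equation}
w(a)\ge\bar w_M(a).
\label{upper}
\end{equation}
The integrands of Eqs. (\ref{alpha-w}) and (\ref{Delta}) are thus bounded
at each point by those for the Schwarzschild lens of mass $M$.

\subsection{Lower bound}

The opposite inequality cannot be obtained point by point. For instance, a
de Sitter core has $sw=1$ and $s<1$, so that the integrand of
Eq. (\ref{Delta}) is negative there. We shall compare the orbits instead.

Let $P$ be a point on a leg of the ray, possibly the periastron, and let
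$X$ be a point farther out, possibly at infinity. Let $\phi_{PX}$ be the
azimuth swept between them. We fix a mass $m$ with $0\le m\le\mu(a_P)$.
Then $a_P>3\sqrt3\,m$, and Eqs. (\ref{monotone}) and (\ref{lapse}) give
\begin{equation}
x\ge\bar x_m(a),\qquad
r=aN\le a\,\sigma(x)\le\bar r_m(a)\qquad\mbox{for } a\ge a_P .
\label{order}
\end{equation}
We are going to show that
\begin{equation}
\phi_{PX}\ge I_m\!\left(\frac1{r_X},\frac1{\bar r_m(a_P)}\right).
\label{lower}
\end{equation}

We start with the simpler case, in which every point before $X$ is of
type I. Then $z=x\ge\bar x_m$, so that $w\le\bar w_m$. By Eq. (\ref{ray}),
\begin{equation}
\phi_{PX}=\int_{\psi_X}^{\psi_P}\frac{d\psi}{w}
\ge\int_{\psi_X}^{\psi_P}\frac{d\psi}{\bar w_m}
=I_m\!\left(\frac1{\bar r_m(a_X)},\frac1{\bar r_m(a_P)}\right).
\label{piece1}
\end{equation}
Since $r_X\le\bar r_m(a_X)$, Eq. (\ref{lower}) follows.

In the remaining case, let $Q$ be the first point of type II at or beyond
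$P$. Eq. (\ref{piece1}) applies to the piece $PQ$. Beyond $Q$, we use the
rescaled inverse radius
\begin{equation}
v\equiv\frac{\kappa}{r},\qquad
\kappa\equiv\frac{r_Q}{\bar r_m(a_Q)}\le1 .
\end{equation}
This choice is suggested by the fact that a cosmological constant drops out
of the second-order orbit equation for $1/r$ \cite{Islam}. We have
$v_Q=1/\bar r_m(a_Q)$ and $dv/d\phi=-sv\cot\psi$. Define
\begin{align}
Y&\equiv\left(\frac{dv}{d\phi}\right)^2+v^2-2mv^3
\nonumber\\
&=\frac{\kappa^2}{b^2}\left(\frac sN\right)^2+v^2(1-s^2)-2mv^3 ,
\end{align}
where we used $\cot^2\psi=a^2/b^2-1$ and $va=\kappa/N$. Differentiating
with the help of $\dot v=-sv$ and Eqs. (\ref{field}) and (\ref{known}), we
find
\begin{equation}
\dot Y=-2sv^2\left[e_r\cot^2\psi+\frac{3\,(ry-\kappa m)}{r}\right].
\label{Ydot}
\end{equation}

At $Q$, we have $y=x\ge\bar x_m=mv_Q$, which means $ry\ge\kappa m$. As $ry$
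is nondecreasing, this inequality persists beyond $Q$, whatever the type of
the later points. Hence $\dot Y\le0$ beyond $Q$.

At $Q$, we also have $s\le\sigma(x)\le\sigma(\bar x_m)$. Therefore
\begin{equation}
Y_Q=v_Q^2\left[s^2\cot^2\psi_Q+\sigma(\bar x_m)^2\right]
\le\frac{v_Q^2\,\sigma(\bar x_m)^2}{\sin^2\psi_Q}=\frac1{b^2}.
\end{equation}
It follows that $Y\le1/b^2$ beyond $Q$, that is,
$(dv/d\phi)^2\le F_m(v)$. Since $v$ decreases along the leg,
\begin{equation}
\phi_{QX}\ge I_m\!\left(\frac{\kappa}{r_X},\frac1{\bar r_m(a_Q)}\right).
\label{piece2}
\end{equation}
We add the pieces $PQ$ and $QX$ and use $\kappa\le1$. This completes the
proof of Eq. (\ref{lower}).

When $X$ is at infinity, the two sides of Eq. (\ref{lower}) are
$\psi_P+\Delta(b,a_P)$ and $\psi_P+\bar\Delta_m(b,a_P)$. Hence
$\Delta(b,a_P)\ge\bar\Delta_m(b,a_P)$.

\subsection{Bounds on the correction and the bending angle}

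We can now state the main result. Under assumptions (i)--(iii), the
contribution of each endpoint to the finite-distance correction
(\ref{dalpha}) satisfies
\begin{equation}
\boxed{\;\bar\Delta_{m_c}(b,a)\le\bar\Delta_{\mu(a)}(b,a)
\le\Delta(b,a)\le\bar\Delta_M(b,a)\;}
\label{main}
\end{equation}
for all $0<b\le a$. The lower bounds hold for every $a>b_c$, and the upper
bound holds for every $a>3\sqrt3\,M$.

Setting $a=b$, we obtain for the asymptotic bending angle
\begin{equation}
\bar\alpha_{\infty}(b;m_c)\le\alpha_\infty(b)\le\bar\alpha_{\infty}(b;M),
\label{main-infty}
\end{equation}
where $\bar\alpha_\infty(b;m)=2\bar\Delta_m(b,b)$ is the Schwarzschild
bending angle.

For finite distances, we use Eq. (\ref{upper}), and Eq. (\ref{lower}) with
$P$ at the periastron. This gives
\begin{equation}
\sum_{X=S,R}I_{m_c}\!\left(\frac1{r_X},\frac1{\bar r_{m_c}(b)}\right)
\le\phi_{RS}\le
\sum_{X=S,R}I_{M}\!\left(\frac1{\bar r_M(a_X)},\frac1{\bar r_{M}(b)}\right).
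\label{main-phi}
\end{equation}
Adding $\Psi_R-\Psi_S$ to each member turns this into a two-sided bound on
$\alpha$. The lower comparison ray has its endpoints at the same
circumference radii as $S$ and $R$. The upper one has them at the same
optical radii, and hence has the same $\Psi_S$ and $\Psi_R$. In
Eqs. (\ref{main-infty}) and (\ref{main-phi}), the lower bounds hold for
$b>b_c$ and the upper bounds for $b>3\sqrt3\,M$.

Note that the upper bound in Eq. (\ref{main}) restricts only the position
of the endpoint. It remains valid as $b\to b_c$, where the winding number
diverges, even if the photon sphere is degenerate.

Eq. (\ref{main-phi}) also locates the images. Let a ray join $S$ to $R$
with a prescribed $\phi_{RS}$. Suppose that the lower and upper comparison
problems have rays, passing through a periastron, with this same
$\phi_{RS}$, and call their impact parameters $b_-$ and $b_+$. For fixed
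endpoints, the Schwarzschild sweep
$\sum_X\int_{\psi_X}^{\pi/2}d\psi/\bar w_m(b/\sin\psi)$ decreases strictly
with $b$, because the ranges shrink and the integrand does not increase.
Therefore
\begin{equation}
b_-\le b\le b_+ .
\label{images}
\end{equation}
For $b\le3\sqrt3\,M$ the second inequality is automatic, since
$b_+>3\sqrt3\,M$.

\subsection{Equality and optimality}

First, we examine when $\Delta(b,a_P)$ equals one of its bounds in
Eq. (\ref{main}).

Equality in the upper bound requires $w=\bar w_M$ for all $a\ge a_P$. Then
$z=\bar x_M$, and so $\mu(a_P)=M$.

Suppose instead that $\Delta=\bar\Delta_m$ for some $m\le\mu(a_P)$. If
there is no point $Q$, equality in Eq. (\ref{piece1}) gives $\mu=m$ out to
infinity, so that $m=M$. If $Q$ exists, equality in Eq. (\ref{piece2})
makes $Y$ constant. Eq. (\ref{Ydot}) then gives $ry=\kappa m$, whose limit
at infinity is $M=\kappa m\le m$. In both cases we again find $\mu(a_P)=M$.

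Now $\mu(a_P)=M$ implies $\mu=M$ for all $a\ge a_P$, so both terms in
Eq. (\ref{mudot}) vanish. The first gives $x=z$. The second, with
Eq. (\ref{zdot}), gives $\dot z=-h(z)$ and $s=\sigma(z)$. It follows that
$\dot s=z=s(s-w)$, so that $e_r=0$ and $N=s$. Then $r=a\sigma(x)$, $x=M/r$
and $N^2=s^2=1-2M/r$. Thus $\Delta(b,a_P)$ can equal one of its bounds only
if the spacetime is exactly Schwarzschild outside $P$.

In particular, the choice $m=0<M$ never gives equality. Hence
\begin{equation}
\alpha_\infty>0,\qquad\delta\alpha<0
\end{equation}
for every lens that satisfies (i)--(iii).

Next, we show that the bounds cannot be improved for any given $0<m_c<M$.
Take any smooth nondecreasing function $\mu(a)$ that equals $m_c$ near
$a=b_c$, equals $M$ for large $a$, and satisfies $\mu<a/(3\sqrt3)$ for
$a>b_c$. Define a metric by
\begin{equation}
x=h^{-1}(\mu/a),\quad w=W(x),\quad s=\sigma(x),\quad
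d\tau=\frac{da}{aw},\quad d\log r=s\,d\tau ,
\end{equation}
with $r/a\to1$ at infinity. Then $y=z=x$ and $\dot x+h(x)=d\mu/da$, and
Eq. (\ref{field}) gives
\begin{equation}
e_r=\frac1{\sigma(x)}\frac{d\mu}{da}\ge0,\qquad
e_t=|W'(x)|\frac{d\mu}{da}\ge0 .
\end{equation}
Near $a=b_c$ this metric is Schwarzschild with a rescaled time coordinate,
and we continue it inward as such. It describes a black hole surrounded by
matter with $p_r=0$, that is, by an Einstein cluster \cite{Einstein}. It
satisfies (i)--(iii) with the prescribed $b_c$ and $M$.

If $a_P>3\sqrt3\,M$, we may let $\mu$ reach $M$ inside $a_P$. The upper
bounds are then attained.

We may instead keep $\mu=m_c$ out to a large optical radius $L$. The region
$a>L$ contributes a bounded integrand over a range $\arcsin(b/L)$ of
$\psi$. Moreover, $d\log(N/\sigma)=d\mu/(aw\sigma^2)$, so that
$r/\bar r_{m_c}(a)=1+O(M/L)$ for $a<L$. The lower bounds are therefore
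approached as $L\to\infty$.

Finally, let $a_P<3\sqrt3\,M$. We may choose
$\mu=(1-\epsilon)a/(3\sqrt3)$ on a fixed closed subinterval of
$(a_P,3\sqrt3\,M)$. There $w\to0$ uniformly as $\epsilon\to0$, while
$w\le1$ everywhere. Hence $\Delta(b,a_P)\to\infty$. The threshold
$3\sqrt3\,M$ for the upper bounds thus cannot be lowered.

\subsection{Elementary estimates}

The Schwarzschild quantities above are elliptic integrals. They can be
replaced by elementary functions by means of
\begin{equation}
\frac{2m}{a}\le\frac1{\bar w_m(a)}-1\le\frac{2m}{a-3\sqrt3\,m},
\label{wbound}
\end{equation}
which is derived in Appendix \ref{app-series}. We insert this into
Eq. (\ref{Delta}), where $b/\sin\psi\ge a$, and write
\begin{equation}
G_X\equiv\frac2b\left(1-\sqrt{1-\frac{b^2}{a_X^2}}\right)
=\frac{b}{a_X^2}\,\frac{2}{1+\cos\psi_X}.
\end{equation}
For $a_S,a_R>3\sqrt3\,M$, Eq. (\ref{main}) then gives
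\begin{equation}
m_c\,(G_S+G_R)\le\sum_{X=S,R}\mu(a_X)\,G_X\le-\delta\alpha
\le\sum_{X=S,R}\frac{M\,G_X}{1-3\sqrt3\,M/a_X}.
\label{explicit}
\end{equation}
The right-hand side decreases with $a_X$, and $a_X\ge r_X$ by
Eq. (\ref{lapse}). We may therefore replace $a_X$ by $r_X$ in the upper
bound, provided that $r_X>\max(b,3\sqrt3\,M)$.

For distant endpoints, the upper bound becomes $Mb/r_S^2+Mb/r_R^2$. The
order estimate of Ref. \cite{Ishihara2} is thus, with coefficient one, the
largest correction that the NEC allows.

Eq. (\ref{explicit}) also sharpens that estimate for the Schwarzschild lens
itself. The remainder quoted in Ref. \cite{Ishihara2} contains terms
$O(M^2/r_X^2)$, which are of the same order as the correction when $b$ is
close to $b_c$. Here $m_c=M$, and each endpoint term is fixed to a relative
accuracy of $3\sqrt3\,M/(a_X-3\sqrt3\,M)$, uniformly in $b$.

Lastly, we take the strong deflection limit. The Schwarzschild angle behaves
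as \cite{Darwin,Bozza}
\begin{equation}
\bar\alpha_\infty(b;m_c)=-\log\left(\frac b{b_c}-1\right)
+\log\left[216(7-4\sqrt3)\right]-\pi+o(1).
\label{Darwin}
\end{equation}
Suppose that a lens has $\alpha_\infty=-C_1\log(b/b_c-1)+C_2+o(1)$.
Eq. (\ref{main-infty}) then requires $C_1\ge1$, in agreement with the local
results of Refs. \cite{Igata,Walia}. If $C_1=1$, as for a static scalar
field, the lens cannot be distinguished from Schwarzschild by this
coefficient \cite{Walia}. In that case Eq. (\ref{main-infty}) gives the
further restriction $C_2\ge\log[216(7-4\sqrt3)]-\pi$.

\section{Possible observational implications}

\subsection{The Sun}

We regard the Sun as an isolated body in vacuum, so that $\mu=M=M_\odot$
outside it. Let a ray from a very distant source graze the solar surface
and reach a receiver at $1$ AU. The two innermost bounds in
Eq. (\ref{explicit}) then differ by a fraction $5\times10^{-8}$, and
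\begin{equation}
-\delta\alpha\simeq9.5\ \mu\mbox{as}\times
\left(\frac{b}{R_\odot}\right)\left(\frac{1\,\mbox{AU}}{a_R}\right)^2 ,
\end{equation}
where $\mu$as denotes micro arcseconds. This agrees with the order of
magnitude found in Ref. \cite{Ishihara2}.

\subsection{Sgr A$^{\ast}$}

We idealize Sgr A$^{\ast}$, together with any matter around it, as an
isolated nonrotating lens of total mass $M=4\times10^6M_\odot$. The
receiver is so distant that its contribution can be neglected. Let
$\eta\equiv b_c/(3\sqrt3\,M)\le1$. For $b\to b_c$ and $a_S\gg M$,
Eq. (\ref{explicit}) reduces to
\begin{equation}
\eta^2D\le-\delta\alpha\le\eta D,\qquad
D\equiv\frac{3\sqrt3\,M^2}{a_S^2}\simeq
3.9\ \mu\mbox{as}\times\left(\frac{0.1\,\mbox{pc}}{a_S}\right)^2 ,
\end{equation}
up to relative terms of order $M/a_S$.

The Event Horizon Telescope found a fractional deviation of $-0.08\pm0.09$
from the Schwarzschild shadow size, using the VLTI mass-to-distance ratio
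\cite{EHT}. If we take $\eta\ge0.83$ as an illustration, the correction for
a source at $0.1$ pc lies between about $2.7$ and $3.9\ \mu$as, whatever
matter obeying the NEC is present. For any $\eta$, a correction of
$10\ \mu$as in this limit requires a source within about $0.063$ pc.

The quantity $\delta\alpha$ is a change of the bending angle at fixed $b$,
and should be distinguished from a shift of the image. The image positions
are restricted by Eq. (\ref{images}). For example, the first relativistic
Einstein ring of a distant source has $\alpha_\infty=2\pi$. Its fractional
separation $b/b_c-1$ from the critical curve cannot be smaller than the
Schwarzschild value, which is about $1.25\times10^{-3}$ by
Eq. (\ref{Darwin}). This statement needs neither the mass nor the distance
of the lens.

\section{Conclusion}

We studied the finite-distance bending angle of
Refs. \cite{Ishihara1,Ishihara2} for a static, spherically symmetric and
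asymptotically flat lens, assuming only the NEC in its exterior. With the
monotonic mass function (\ref{mu}), we proved that the finite-distance
correction, the bending angle and the image positions lie between those for
two Schwarzschild black holes, one with the same critical impact parameter
and the other with the same total mass. The bounds hold for any winding
number and are optimal. The correction equals one of its bounds only if the
spacetime is Schwarzschild beyond the endpoints. The shadow inequalities
(\ref{shadow}) follow from the same assumptions.

The field equations entered only through the signs of $e_r$ and $e_t$. The
results therefore apply in any metric theory of gravity to solutions with
$R_{\mu\nu}k^\mu k^\nu\ge0$ for all null vectors $k^\mu$. Our argument
relies on spherical symmetry, and it remains open whether a similar
comparison holds for rotating lenses.

\appendix

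\section{Derivation of Eq. (\ref{field})}
\label{app-field}

Let $dl=r\,d\tau$ be the proper radial distance, and let a subscript $l$
denote a derivative. The Einstein equations for the metric (\ref{metric})
are
\begin{align}
8\pi\rho&=\frac{1-r_l^2}{r^2}-\frac{2r_{ll}}{r},
\nonumber\\
8\pi p_r&=-\frac{1-r_l^2}{r^2}+\frac{2N_lr_l}{Nr},
\nonumber\\
8\pi p_t&=\frac{N_{ll}}{N}+\frac{N_lr_l}{Nr}+\frac{r_{ll}}{r}.
\end{align}
We substitute $r_l=s$, $rr_{ll}=\dot s$, $rN_l/N=s-w$ and
$r^2N_{ll}/N=\dot s-\dot w-w(s-w)$. This gives
\begin{align}
8\pi r^2\rho&=1-s^2-2\dot s,
\nonumber\\
8\pi r^2p_r&=3s^2-2sw-1,
\nonumber\\
8\pi r^2p_t&=2\dot s-\dot w+(s-w)^2 .
\end{align}
Adding the first line to each of the other two, we obtain
Eq. (\ref{field}).

With $\sigma=\sigma(z)$ we have $2w=3\sigma-1/\sigma$, so the second line
factorizes as $8\pi r^2p_r=(s-\sigma)(3s+1/\sigma)$. Since
$3(z-y)=w(s-\sigma)$, the sign of $p_r$ in the exterior is that of $z-y$.

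\section{Derivation of Eq. (\ref{wbound})}
\label{app-series}

Let $q=m/a$. Then $x=\bar x_m$ solves $x=q\,(1-2x)^{-1/2}$, and $h'=W$
gives $1/\bar w_m=dx/dq$. By the Lagrange inversion formula, the
coefficient of $q^n$ in $dx/dq$ equals that of $x^n$ in
$(1-2x)^{-(n+1)/2}$. Hence
\begin{equation}
\frac1{\bar w_m}=1+\sum_{n=1}^\infty c_nq^n,\qquad
c_n=\frac{(n+1)(n+3)\cdots(3n-1)}{n!}.
\end{equation}
Integrated over $\psi$, this is the known weak deflection series
\cite{HJ,PO2}. We have $c_1=2$, $c_2=15/2$ and
\begin{equation}
\frac{c_{n+2}}{c_n}=\frac{3(3n+1)(3n+5)}{(n+1)(n+2)}<27 .
\end{equation}
By induction, $0<c_n\le2(3\sqrt3)^{n-1}$ for all $n\ge1$. The series
therefore converges for $0\le q<1/(3\sqrt3)$, and it represents the
analytic function $1/\bar w_m$ on this whole interval. Keeping only the
term $n=1$ gives the lower bound in Eq. (\ref{wbound}). Summing the
geometric majorant gives the upper bound.

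\end{document}
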